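\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dD}{\dot\Delta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}

\title{A short proof of global existence and analyticity of $L^p$ solutions
to the Korteweg system with zero sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider viscous compressible fluids of Korteweg type in $\R^d$, $d\ge3$, near a
constant state at which the sound speed vanishes. Song and Xu proved that small data in
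hybrid Besov spaces of $L^q$-$L^p$ type generate a global solution, which is Gevrey
analytic if $q>1$. We give a short, self-contained proof. Each dyadic block is measured
on the complex translates $\R^d+iy$ with $|y|\lesssim\sqrt t$, so that a single
contraction argument yields both existence and analyticity. The proof also gives
analyticity for $q=1$, does not need the condition $\bar\nu^2\ge4\bar\kappa$ on
viscosity and capillarity, and gives uniqueness in the whole solution space.
\end{abstract}

\section{Introduction}

Korteweg's model describes a liquid and its vapour by a single density, which varies
steeply but continuously across the interface. Its modern derivation is due to Dunn and
Serrin \cite{DS}. For a barotropic viscous fluid in $\R^d$, $d\ge3$, the density $\rho$
and the velocity $u$ solve
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
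&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P
 =\dv\big(2\mu D(u)+\lambda\dv u\,\Id+K\big),
\end{aligned}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$ and
$$
K=\Big(\rho\kappa\Delta\rho+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\Big)\Id
-\kappa\nabla\rho\otimes\nabla\rho .
$$
The pressure $P$, the viscosities $\mu,\lambda$ and the capillarity $\kappa$ are
functions of $\rho$. We study the Cauchy problem near an equilibrium $(\rho^*,0)$ with
$\rho^*>0$.

When $P'(\rho^*)>0$, small global solutions were constructed by Hattori and Li \cite{HL}
in Sobolev spaces and by Danchin and Desjardins \cite{DD} in critical Besov spaces.
Charve, Danchin and Xu \cite{CDX} allowed $L^p$ norms at high frequencies and proved
Gevrey analyticity.

When $P'(\rho^*)=0$, the linearized system is parabolic at all frequencies \cite{DD}, but
the quadratic part of the pressure calls for an extra assumption at low frequencies.
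Chikami and Kobayashi \cite{CK} obtained global solutions in $L^2$-based Besov spaces.
Song and Xu \cite{SX} proved global existence and analyticity with $L^q$ norms at low
frequencies and $L^p$ norms at high frequencies, and studied decay in \cite{SX2}.
Kobayashi and Nakasato \cite{KN} later obtained an analogue in Fourier--Besov spaces, for
$p=q$ and constant $\mu,\lambda,\kappa$.

The proof in \cite{SX} decouples the linear system by an effective velocity, and bounds
six nonlinear terms at high and at low frequencies by paraproduct, remainder and
composition estimates. It then goes through these steps again with a Gevrey weight,
following Foias and Temam \cite{FT}, Lemari\'e-Rieusset \cite{LR} and Bae, Biswas and
Tadmor \cite{BBT}. The second pass rests on singular integral bounds for a weighted
bilinear operator, and this excludes $q=1$. Our purpose is to prove the theorem of
\cite{SX} in one pass, from the inequalities of H\"older, Young and Bernstein.

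\subsection{The equations for the momentum and the main result}

As in \cite{SX}, put $a=(\rho-\rho^*)/\rho^*$, $m=\rho u/\rho^*$ and
$$
\bar\mu=\frac{\mu(\rho^*)}{\rho^*},\qquad \bar\lambda=\frac{\lambda(\rho^*)}{\rho^*},
\qquad \bar\nu=2\bar\mu+\bar\lambda,\qquad \bar\kappa=\rho^*\kappa(\rho^*).
$$
We assume throughout that $\bar\mu,\bar\nu,\bar\kappa>0$.\footnote{The ellipticity
condition is printed in \cite{SX} as $\lambda>0$, $\nu>0$. What ellipticity requires, and
what the proof there uses, is $\mu>0$, $\nu>0$.} The Cauchy problem for \eqref{NSK}
becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+\dv m=0,\\
&\partial_tm-\bar\mu\Delta m-(\bar\mu+\bar\lambda)\nabla\dv m-\bar\kappa\nabla\Delta a
 =\dv N,
\end{aligned}\right.
\end{equation}
with $(a,m)|_{t=0}=(a_0,m_0)$ and $N=N(a,m)$ given by
\begin{equation}\label{N}
\begin{aligned}
N(a,m)={}&-\frac{m\otimes m}{1+a}-\frac{P-P(\rho^*)}{\rho^*}\,\Id
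+\Big(\frac{2\mu}{\rho^*}D(u)-2\bar\mu D(m)\Big)
+\Big(\frac{\lambda}{\rho^*}\dv u-\bar\lambda\dv m\Big)\Id\\
&+(\rho\kappa-\bar\kappa)\Delta a\,\Id
+\frac{\rho^*}{2}(\kappa+\rho\kappa')|\nabla a|^2\,\Id
-\rho^*\kappa\,\nabla a\otimes\nabla a .
\end{aligned}
\end{equation}
Here $\rho=\rho^*(1+a)$ and $u=m/(1+a)$. By a solution we mean a real-valued pair that is
continuous in time with values in $\mathcal S'$, takes the initial values, and satisfies
the equations in the sense of distributions. The solution space is that of \cite{SX}; the
hybrid norms are recalled in Section~\ref{sec:LP}.

\begin{defn}
For $0<T\le\infty$, $E^{p,q}_T$ is the space of pairs $(a,m)$ for which
$$
\|(a,m)\|_{E^{p,q}_T}=
\|(\nabla a,m)\|_{\tilde L^\infty_T(\dot B^{d/p-1,\,d/q-3}_{(p,1),(q,\infty)})}
+\|(\nabla a,m)\|_{\tilde L^1_T(\dot B^{d/p+1,\,d/q-1}_{(p,1),(q,\infty)})}
$$
is finite. We write $E^{p,q}=E^{p,q}_\infty$.
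\end{defn}

Our hypotheses are the following.
\begin{itemize}
\item[$(H_1)$] $P'(\rho^*)=0$.
\item[$(H_2)$] $P,\mu,\lambda,\kappa$ are real analytic near $\rho^*$.
\item[$(H_3)$] $(a_0,m_0)\in\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ and
$\cX_0:=\|(\nabla a_0,m_0)\|_{\dot B^{d/p-1,\,d/q-3}_{(p,1),(q,\infty)}}\le\varepsilon$.
\end{itemize}
Let $\Lambda$ and $\Lambda_1$ be the Fourier multipliers with symbols $|\xi|$ and
$|\xi|_1=\sum_i|\xi_i|$.

\begin{thm}\label{main}
Let $d\ge3$ and
\begin{equation}\label{pq}
1\le q\le p\le2q,\qquad p<d,\qquad \frac1q<\frac1p+\frac2d .
\end{equation}
Assume $(H_1)$ and $(H_2)$. For every $c_0>0$ there are $\varepsilon,C>0$ such that, for
all data satisfying $(H_3)$, problem \eqref{sys}--\eqref{N} has a global solution
$(a,m)\in E^{p,q}$ with
\begin{equation}\label{bound}
\|(a,m)\|_{E^{p,q}}+\big\|e^{\sqrt{c_0t}\,\Lambda_1}(a,m)\big\|_{E^{p,q}}\le C\cX_0 .
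\end{equation}
For every $T>0$, it is the only solution in $E^{p,q}_T$ with these data.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{SX}, which assumes in addition that
$\bar\nu^2\ge4\bar\kappa$ and asserts the Gevrey property for $q\neq1$ and some $c_0>0$.
That parabolic smoothing does not depend on the sign of $\bar\nu^2-4\bar\kappa$ is known
from \cite{DD,CDX}, and the Fourier--Besov result of \cite{KN} has no such restriction
either.
\end{rem}

\subsection{Spectral analysis and plan of the proof}\label{sec:plan}

In the unknown $W=(\Lambda a,m)$, system \eqref{sys} reads
\begin{equation}\label{M}
\partial_tW+M(D)W=(0,\dv N),\qquad
M(\xi)=\begin{pmatrix}0&i|\xi|\,\xi^{T}\\
i\bar\kappa|\xi|\,\xi&\bar\mu|\xi|^2\Id+(\bar\mu+\bar\lambda)\xi\xi^{T}\end{pmatrix}.
\end{equation}
The symbol $M$ is homogeneous of degree two and smooth away from the origin. On vectors
$(0,v)$ with $v\perp\xi$ it is multiplication by $\bar\mu|\xi|^2$. In the basis $(1,0)$,
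$(0,\xi/|\xi|)$ of the complementary plane it has the matrix
$|\xi|^2\left(\begin{smallmatrix}0&i\\ i\bar\kappa&\bar\nu\end{smallmatrix}\right)$. The
roots of $\zeta^2-\bar\nu\zeta+\bar\kappa$ have positive real part. Hence \emph{all
eigenvalues of $M(\xi)$, $\xi\ne0$, have positive real part}. We need nothing else about
the linear system, and we do not diagonalize it.

Two further observations make the proof short.

First, a dyadic block is an entire function of $x$, so we may take its $L^p$ norm on
$\R^d+iy$ with $|y|_\infty\le\sqrt{c_0t}$. Translation by $iy$ respects products.
Analyticity therefore costs nothing in the nonlinear estimates, and only a factor
$e^{-y\cdot\xi}$ in one kernel estimate. The multiplier $e^{\sqrt{c_0t}\Lambda_1}$ appears
only at the end, where it is written as a combination of these translates. Estimating
$L^p$ norms on complex translates is the idea of Gruji\'c and Kukavica \cite{GK} for the
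Navier--Stokes equations; we apply it block by block. The use of
$\sqrt t\le\sqrt{t-s}+\sqrt s$ in Duhamel's formula is familiar from \cite{LR,BBT}.

Second, the low frequencies of $N$ must be bounded in
$\tilde L^1(\dot B^{d/q-2}_{q,\infty})$, whose regularity index can be negative. We bound
$N$ in a smaller space $\tilde L^1(\dot B^{d/r-2}_{r,\infty})$ with $r<d/2$. The index is
then positive, and all the product laws we need follow from one elementary inequality.
Functions of $a$ are expanded in power series, as in \cite{CDX}.

Section~\ref{sec:LP} introduces the norms and states the product laws.
Section~\ref{sec:proof} proves Theorem~\ref{main}. The product laws are proved in the
Appendix.

\section{Littlewood--Paley decomposition and function spaces}\label{sec:LP}

We write $A\lesssim B$ for $A\le CB$. Constants may depend on $d,p,q$, on the threshold
$j_0$ below and on the functions $P,\mu,\lambda,\kappa$, but never on the time interval.

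\subsection{Hybrid Besov spaces}

Let $\dD_j=\varphi(2^{-j}D)$, $j\in\Z$, where $\varphi$ is smooth, radial, supported in
$\{3/4\le|\xi|\le8/3\}$, and $\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. The $\dD_j$ are
uniformly bounded on every Lebesgue space. For $1\le p_1\le p_2\le\infty$, Bernstein's
inequalities \cite[Lemmas 2.1 and 2.2]{BCD} state that
\begin{equation}\label{bern}
\begin{gathered}
\|\dD_jf\|_{L^{p_2}}\lesssim2^{j(d/p_1-d/p_2)}\|\dD_jf\|_{L^{p_1}},\\
\|\nabla\dD_jf\|_{L^{p_1}}\approx\|\Lambda\dD_jf\|_{L^{p_1}}
\approx2^j\|\dD_jf\|_{L^{p_1}} .
\end{gathered}
\end{equation}
Fix $j_0\in\Z$ and put $\|f\|_{\dot B^s_{p,1}}=\sum_j2^{js}\|\dD_jf\|_{L^p}$ and
$$
\|f\|_{\dot B^{s,s'}_{(p,1),(q,\infty)}}
=\sum_{j\ge j_0}2^{js}\|\dD_jf\|_{L^p}+\sup_{j<j_0}2^{js'}\|\dD_jf\|_{L^q}.
$$
The Chemin--Lerner norms $\tilde L^\theta_T(\cdot)$ are obtained by taking the
$L^\theta(0,T)$ norm of each block before the sum or the supremum. As usual, elements of
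these spaces are identified with the sums of their blocks. By \eqref{bern},
$\dot B^{d/p}_{p,1}$ is then contained in the space $C_0$ of continuous functions
vanishing at infinity, and $\dot B^{d/p-1}_{p,1}\subset L^d$.

\subsection{Norms on complex translates}

A bounded function $h$ with compact spectrum extends to an entire function, and
$h(\cdot+iy)$ has Fourier transform $e^{-y\cdot\xi}\hat h$. For $\tau\ge0$ and
$1\le p_1\le\infty$ put
$$
\|h\|_{p_1,\tau}=\sup_{|y|_\infty\le\tau}\|h(\cdot+iy)\|_{L^{p_1}} .
$$
If $\hat G\in C_c^\infty$, then $(G*h)(\cdot+iy'+iy'')=G(\cdot+iy')*h(\cdot+iy'')$. So
Young's inequality gives
\begin{equation}\label{young}
\|G*h\|_{p_1,\tau}\le\|G\|_{1,\tau'}\|h\|_{p_1,\tau''}
\qquad\text{whenever }\tau\le\tau'+\tau''.
\end{equation}
Given $\sigma\ge0$ and an interval $I\subset[0,\infty)$, we set, for $h=h(t,x)$,
$$
[h]_{\theta,p_1}=\big\|\,\|h(t)\|_{p_1,\sigma\sqrt t}\,\big\|_{L^\theta(I)} .
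$$
The map $h\mapsto h(\cdot+iy)$ preserves products and spectra and commutes with Fourier
multipliers. Therefore \emph{H\"older's inequality, the inequalities \eqref{bern} and the
boundedness of $\dD_j$ hold for the norms $[\,\cdot\,]_{\theta,p_1}$, with constants
independent of $\sigma$.}

For a pair $V=(a,m)$ we define
$$
e_j^{p_1}(V)=2^{j(d/p_1-1)}\Big([\dD_j(\nabla a,m)]_{\infty,p_1}
+4^j[\dD_j(\nabla a,m)]_{1,p_1}\Big),
$$
$$
\|V\|_{\cE_\sigma}=\sum_{j\ge j_0}e^p_j(V)+\sup_{j<j_0}4^{-j}e^q_j(V).
$$
For $\sigma=0$ and $I=[0,T]$, this is the norm of $E^{p,q}_T$ up to a factor of at most
$2$. It increases with $\sigma$. Since $e^p_j\lesssim e^q_j$ by \eqref{bern},
\begin{equation}\label{ej}
\sum_{j\ge j_0}e^p_j(V)+\sup_{j<j_0}4^{-j}e^p_j(V)\lesssim\|V\|_{\cE_\sigma}.
\end{equation}
In particular $\sum_{j\in\Z}e^p_j(V)\lesssim\|V\|_{\cE_\sigma}$, so $\cE_\sigma$ embeds in
$L^\infty(I;C_0\times L^d)$. Convergence in $C_0$ or $L^d$ implies uniform convergence of
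each block on every set $\{x+iy:|y|_\infty\le\tau\}$. By Fatou's lemma, $\cE_\sigma$ is
therefore complete.

\subsection{Product laws}

Fix an exponent $r$ such that
\begin{equation}\label{r}
\max(1,p/2)\le r\le q,\qquad 2<\frac dr<2+\frac dp .
\end{equation}
If $q<d/2$, then $r=q$ will do, by \eqref{pq}. If $q\ge d/2$, take $r$ slightly smaller
than $d/2$; this is possible because $d\ge3$ and $p<d$. We use three auxiliary norms:
\begin{align*}
\|f\|_{A_\theta}&=\sum_{j\in\Z}2^{jd/p}[\dD_jf]_{\theta,p},\\
\|f\|_Y&=\sup_{j\in\Z}2^{j(d/p-2)}\big([\dD_jf]_{\infty,p}+4^j[\dD_jf]_{1,p}\big),\\
\|f\|_Z&=\sup_{j\in\Z}2^{j(d/r-2)}[\dD_jf]_{1,r}.
\end{align*}
If $f\in A_\theta$, then $f(t)=\sum_j\dD_jf(t)$ converges absolutely in $C_0$ for almost
every $t$. The products below are thus ordinary products of continuous functions.

\begin{lem}\label{prod}
Let each of $f,g$ belong to one of the spaces $A_\theta$, $1\le\theta\le\infty$. Then
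\begin{align}
\|fg\|_{A_1}&\lesssim\|f\|_{A_\theta}\|g\|_{A_{\theta'}}
\qquad(1/\theta+1/\theta'=1),\label{P1}\\
\|fg\|_Z&\lesssim\|f\|_Y\|g\|_Y,\label{P2}\\
\|fg\|_Z&\lesssim\|f\|_{A_\infty}\|g\|_Z,\label{P3}
\end{align}
with constants independent of $\sigma$.
\end{lem}

For $\sigma=0$, \eqref{P1} and \eqref{P3} are product laws of a standard kind (see
\cite{BCD,SX2}), and \eqref{P2} is a form of \cite[Corollary 3.1]{SX}. All three are
proved from scratch in the Appendix.

\section{Global solutions and their Gevrey analyticity}\label{sec:proof}

\subsection{Existence and uniqueness}

We need one linear and one nonlinear estimate. In the first, $N$ is a given function.

\begin{prop}\label{lin}
Let $V=(a,m)$ solve the linear system \eqref{sys} on an interval $I$ with left endpoint
$t_0$. Then, for $1\le p_1\le\infty$ and $j\in\Z$,
\begin{equation}\label{linest}
e^{p_1}_j(V)\le C_\sigma\Big(2^{j(d/p_1-1)}\|\dD_j(\nabla a,m)(t_0)\|_{p_1,\sigma\sqrt{t_0}}
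+2^{jd/p_1}[\dD_jN]_{1,p_1}\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The kernel.} Take $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near
the support of $\varphi$, and let
$G_j(t)=\mathcal F^{-1}\big(\psi(2^{-j}\xi)e^{-tM(\xi)}\big)$. We claim that, for some
$c>0$,
\begin{equation}\label{kernel}
\|G_j(t)\|_{1,\sigma\sqrt t}\le C_\sigma e^{-c4^jt}.
\end{equation}
For $\sigma=0$ this is the analogue of the heat kernel bound \cite[Lemma 2.4]{BCD}. Since
$G_j(t,x)=2^{jd}G_0(4^jt,2^jx)$, it suffices to take $j=0$.

By Section~\ref{sec:plan}, the eigenvalues of $M(\xi)$, $\xi\in\operatorname{supp}\psi$,
lie in a compact subset of the open right half-plane. Surround it by a fixed contour
$\Gamma\subset\{\operatorname{Re}\zeta\ge2c\}$ with $c>0$. Differentiating
$$
e^{-tM(\xi)}=\frac1{2\pi i}\oint_\Gamma e^{-t\zeta}\big(\zeta-M(\xi)\big)^{-1}d\zeta
$$
shows that each $\xi$-derivative of $e^{-tM(\xi)}$ is $O(e^{-2ct})$ on
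$\operatorname{supp}\psi$. The Fourier transform of $G_0(t,\cdot+iy)$ is
$\psi(\xi)e^{-y\cdot\xi}e^{-tM(\xi)}$. For $|y|_\infty\le\sigma\sqrt t$, its derivatives of
order at most $2d$ are therefore bounded by
$Ce^{C\sigma\sqrt t-2ct}\le C_\sigma e^{-ct}$. Hence
$(1+|x|^2)^d|G_0(t,x+iy)|\le C_\sigma e^{-ct}$, which gives \eqref{kernel}.

\emph{Step 2: Duhamel's formula.} By \eqref{M},
\begin{equation}\label{duh}
\dD_jW(t)=G_j(t-t_0)*\dD_jW(t_0)+\int_{t_0}^tG_j(t-s)*\big(0,\dv\dD_jN(s)\big)\,ds .
\end{equation}
As $\sqrt t\le\sqrt{t-s}+\sqrt s$, inequalities \eqref{young}, \eqref{kernel} and
\eqref{bern} bound $\|\dD_jW(t)\|_{p_1,\sigma\sqrt t}$ by $C_\sigma$ times
$$
e^{-c4^j(t-t_0)}\|\dD_jW(t_0)\|_{p_1,\sigma\sqrt{t_0}}
+2^j\int_{t_0}^te^{-c4^j(t-s)}\|\dD_jN(s)\|_{p_1,\sigma\sqrt s}\,ds .
$$
Take the $L^\infty(I)$ and $L^1(I)$ norms, and use \eqref{bern} to pass from $\Lambda a$
to $\nabla a$.
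\end{proof}

For $V=(a,m)$ we group the unknowns and their derivatives as
$$
w^{(0)}=a,\qquad w^{(1)}=(\nabla a,m),\qquad w^{(2)}=(\nabla^2a,\nabla m),
$$
and we put
$$
\|V\|_H=\|a\|_{A_\infty}+\|w^{(0)}\|_{A_2}+\|w^{(1)}\|_{A_2}+\|w^{(2)}\|_{A_1}.
$$

\begin{prop}\label{nonlin}
We have $\|V\|_H\lesssim\|V\|_{\cE_\sigma}$. Moreover, there are $R,C_2>0$, independent of
$\sigma$, such that for $0\le\delta\le R$,
\begin{align}
\|N(V)-N(\tilde V)\|_{A_1}&\le C_2\delta\|V-\tilde V\|_H
&&\text{if }\|V\|_H,\|\tilde V\|_H\le\delta,\label{NH}\\
\|N(V)-N(\tilde V)\|_{A_1\cap Z}&\le C_2\delta\|V-\tilde V\|_{\cE_\sigma}
&&\text{if }\|V\|_{\cE_\sigma},\|\tilde V\|_{\cE_\sigma}\le\delta.\label{NE}
\end{align}
\end{prop}

\begin{proof}
\emph{Step 1: Embeddings.} By \eqref{bern} and H\"older's inequality in time,
\begin{equation}\label{w}
2^{jd/p}[\dD_jw^{(\alpha)}]_{\theta,p}\lesssim2^{j(\alpha-2/\theta)}e^p_j(V),
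\qquad\alpha=0,1,2,\quad1\le\theta\le\infty .
\end{equation}
For the four terms of $\|V\|_H$, the factor $2^{j(\alpha-2/\theta)}$ equals $1$, $2^{-j}$,
$1$ and $1$. Also $\|w^{(\alpha)}\|_Y\lesssim\sup_j2^{j(\alpha-2)}e^p_j(V)$. So \eqref{ej}
gives
\begin{equation}\label{emb}
\|V\|_H+\sum_{\alpha=0}^2\|w^{(\alpha)}\|_Y\lesssim\|V\|_{\cE_\sigma}.
\end{equation}

\emph{Step 2: The form of $N$.} Each entry of $N$ is a finite sum of terms
\begin{equation}\label{struct}
F(a)\,v\,z,
\end{equation}
where $F$ is analytic near $0$, $v$ is a component of $w^{(\alpha)}$, $z$ is a component
of $w^{(\beta)}$, and $(\alpha,\beta)$ is one of $(0,0)$, $(1,1)$, $(0,2)$. Indeed, the
pressure term in \eqref{N} is of type $(0,0)$ by $(H_1)$. Insert
$\partial_iu=\partial_im/(1+a)-m\,\partial_ia/(1+a)^2$ in the viscous terms. Then
$\nabla m$ and $\Delta a$ occur in \eqref{N} only with coefficients that vanish at $a=0$,
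and these terms are of type $(0,2)$. All the others are of type $(1,1)$. (Each of the
terms $g_1,\dots,g_6$ of \cite{SX} is the divergence of a sum of this form.)

\emph{Step 3: Summing the power series.} Write $F(a)=\sum_{n\ge0}F_na^n$, with
$|F_n|\le C^{n+1}$. Then $a^nvz=\Pi_n(V,\dots,V)$ for the $(n+2)$-linear map
$$
\Pi_n(V_1,\dots,V_{n+2})=a_1\cdots a_n\,v_{n+1}\,z_{n+2},
$$
where $a_i,v_i,z_i$ are formed from $V_i$. Apply \eqref{P1} to $v_{n+1}z_{n+2}$, with
$\theta=2$ for the types $(0,0)$ and $(1,1)$ and with $\theta=\infty$ for the type
$(0,2)$. Then apply it $n$ more times with $\theta=\infty$. Similarly, apply \eqref{P2}
once and \eqref{P3} $n$ times, and use \eqref{emb}. We obtain
$$
\|\Pi_n(V_1,\dots,V_{n+2})\|_{A_1}\le C^{n+1}\prod_i\|V_i\|_H,\qquad
\|\Pi_n(V_1,\dots,V_{n+2})\|_{A_1\cap Z}\le C^{n+1}\prod_i\|V_i\|_{\cE_\sigma}.
$$
Changing one argument at a time, we see that the $n$-th term of the series contributes at
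most $(n+2)C^{2n+2}\delta^{n+1}$ times the norm of $V-\tilde V$ to \eqref{NH} or
\eqref{NE}. If $R$ is small, these factors have sum $O(\delta)$. Since
$\|a\|_{L^\infty}\lesssim\|a\|_{A_\infty}$, the series also converges uniformly in $x$ to
\eqref{struct} for almost every $t$. This proves both estimates.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main} (existence).}
Take $I=[0,\infty)$ and $\sigma=\sqrt{c_0}$. For real-valued $V\in\cE_\sigma$ of norm at
most $R$, let $\Phi(V)$ be the solution of the linear system \eqref{sys} with data
$(a_0,m_0)$ and $N=N(V)$, obtained by summing the blocks \eqref{duh}. It is real-valued.
Use \eqref{linest} with $p_1=p$ for $j\ge j_0$ and with $p_1=q$ for $j<j_0$. Since
$r\le q$, \eqref{bern} gives $2^{j(d/q-2)}[\dD_jN]_{1,q}\lesssim\|N\|_Z$. Hence
\begin{align*}
\|\Phi(V)\|_{\cE_\sigma}&\le C_1\big(\cX_0+\|N(V)\|_{A_1\cap Z}\big),\\
\|\Phi(V)-\Phi(\tilde V)\|_{\cE_\sigma}&\le C_1\|N(V)-N(\tilde V)\|_{A_1\cap Z}.
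\end{align*}
In particular the sum of the blocks converges in
$C_b([0,\infty);\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1})$.

Let $\delta=2C_1\cX_0$, and take $\varepsilon$ so small that $\delta\le R$ and
$C_1C_2\delta\le1/2$. By \eqref{NE} and $N(0)=0$, $\Phi$ maps the closed ball of radius
$\delta$ into itself and is a contraction there. Its fixed point $V=(a,m)$ is a global
solution, and
\begin{equation}\label{final}
\|V\|_{E^{p,q}}\lesssim\|V\|_{\cE_\sigma}\le2C_1\cX_0 .
\end{equation}
\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{main} (uniqueness).}
In this proof $\sigma=0$. Let $\tilde V=(\tilde a,\tilde m)\in E^{p,q}_T$ be any solution
with the same data. Let $[0,t_0]$ be the largest interval on which $\tilde V=V$, and
suppose that $t_0<T$. We work on $I=[t_0,t_1]$, with $t_1$ close to $t_0$.

The mass equation gives
$$
\|\tilde a\|_{A_\infty}\le\|a(t_0)\|_{\dot B^{d/p}_{p,1}}+\|\dv\tilde m\|_{A_1}.
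$$
The $A_1$ and $A_2$ norms in $\|\tilde V\|_H$ are finite by \eqref{emb}, so they tend to
$0$ as $t_1\to t_0$, by dominated convergence. The same holds for $V$. By \eqref{final},
$\|V\|_H$ and $\|\tilde V\|_H$ are thus at most $C\varepsilon$ once $t_1$ is close enough
to $t_0$, with $C$ independent of $\tilde V$.

For $|I|\le1$ we have $\|f\|_{A_2}\le\|f\|_{A_\infty}$. Use this for $f=a-\tilde a$, and
use \eqref{w} for the other three terms of the $H$ norm. Since $V-\tilde V$ vanishes at
$t_0$, \eqref{linest} and \eqref{NH} then give
$$
\|V-\tilde V\|_H\lesssim\sum_{j\in\Z}e^p_j(V-\tilde V)
\lesssim\|N(V)-N(\tilde V)\|_{A_1}\lesssim\varepsilon\|V-\tilde V\|_H .
$$
If $\varepsilon$ is small, this forces $\tilde V=V$ on $I$, contrary to the choice of
$t_0$. \hfill$\square$

\begin{rem}
As noted in \cite{SX}, smooth coefficients suffice for existence and uniqueness. To see
this here, take $\sigma=0$, so that $A_\infty=\tilde L^\infty(\dot B^{d/p}_{p,1})$. Replace
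the power series by the classical estimate
$\|F(a)-F(\tilde a)\|_{A_\infty}\lesssim\|a-\tilde a\|_{A_\infty}$, valid for smooth $F$
and for $a,\tilde a$ small in $A_\infty$ (see \cite{DD} and \cite[Chapter 2]{BCD}).
Lemma~\ref{prod} again gives Proposition~\ref{nonlin}. Theorem~\ref{main} does not depend
on this remark.
\end{rem}

\subsection{Analyticity}

No further estimate on the equations is needed. It remains to compare $e^{\tau\Lambda_1}$
with complex translations; in $L^2$ this comparison is classical Paley--Wiener theory.

\begin{lem}\label{gev}
Let $1\le p_1\le\infty$ and $\tau\ge0$. If $h\in L^{p_1}$ has compact spectrum, then
$$
\|e^{\tau\Lambda_1}h\|_{L^{p_1}}\le C_d\|h\|_{p_1,\tau}.
$$
\end{lem}

\begin{proof}
We may assume that $\tau>0$. For $s\in\R$,
$$
e^{|s|}=\big(1-k(s)\big)(e^s+e^{-s}),\qquad k(s)=\frac1{1+e^{2|s|}} .
$$
Since $k\in H^1(\R)$, the Cauchy--Schwarz inequality and Plancherel's theorem give
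$\mathcal F^{-1}k\in L^1(\R)$. So $1-k$ is the Fourier transform of a finite measure.
Consequently $\prod_{i=1}^d(1-k(\tau\xi_i))$ is the Fourier transform of a measure
$\omega_\tau$ on $\R^d$ whose total variation does not depend on $\tau$. Multiplying the
identities for $s=\tau\xi_1,\dots,\tau\xi_d$, we find
$$
e^{\tau|\xi|_1}=\hat\omega_\tau(\xi)\sum_{\eta\in\{-1,1\}^d}e^{-\tau\eta\cdot\xi},
\qquad\text{that is,}\qquad
e^{\tau\Lambda_1}h=\omega_\tau*\sum_{\eta\in\{-1,1\}^d}h(\cdot+i\tau\eta).
$$
The lemma follows from Young's inequality.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main} (analyticity).}
Apply Lemma~\ref{gev} to $h=\dD_j(\nabla a,m)(t)$ with $\tau=\sqrt{c_0t}$, taking $p_1=p$
for $j\ge j_0$ and $p_1=q$ for $j<j_0$. With $\sigma=\sqrt{c_0}$, this gives
$$
\big\|e^{\sqrt{c_0t}\,\Lambda_1}V\big\|_{E^{p,q}}\lesssim\|V\|_{\cE_\sigma}.
$$
Together with \eqref{final}, this proves \eqref{bound} and completes the proof.
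\hfill$\square$

\section{Appendix: proof of the product laws}

We prove Lemma~\ref{prod}. Write $f_k=\dD_kf$ and $g_k=\dD_kg$. For almost every $t$, the
series $fg=\sum_{k,l}f_kg_l$ converges absolutely in $L^\infty$. We may therefore apply
$\dD_j$, and then a complex translation, term by term. The spectrum of $f_kg_l$ lies in
$\{|\xi|\le\frac{16}3\,2^{\max(k,l)}\}$, so $\dD_j(f_kg_l)=0$ if $\max(k,l)<j-2$. Hence,
for $1\le p_1\le\infty$,
\begin{equation}\label{split}
[\dD_j(fg)]_{1,p_1}\lesssim\sum_{k\ge j-2}\gamma_k,\qquad
\gamma_k=\sum_{l\le k}\big([f_lg_k]_{1,p_1}+[f_kg_l]_{1,p_1}\big).
\end{equation}
This is the usual splitting of a product of positive regularity.

Define $b$ by $1/r=1/p+1/b$. By \eqref{r} and $q\le p$, we have $r\le p\le b\le\infty$ and
$d/b<2$. Bernstein's inequality and summation of a geometric series give
\begin{equation}\label{low}
\begin{gathered}
\sum_{l\le k}[f_l]_{\theta,\infty}\lesssim\|f\|_{A_\theta},\\
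\sum_{l\le k}[f_l]_{\infty,b}\lesssim2^{k(2-d/b)}\|f\|_Y,\qquad
\sum_{l\le k}[g_l]_{1,b}\lesssim2^{k(2-d/b)}\|g\|_Z .
\end{gathered}
\end{equation}

\emph{Proof of \eqref{P1}.} Take $p_1=p$. By H\"older's inequality and \eqref{low},
$$
\gamma_k\lesssim\|f\|_{A_\theta}[g_k]_{\theta',p}+[f_k]_{\theta,p}\|g\|_{A_{\theta'}} .
$$
Since $d/p>0$, \eqref{split} yields
$\|fg\|_{A_1}\lesssim\sum_k2^{kd/p}\gamma_k\lesssim\|f\|_{A_\theta}\|g\|_{A_{\theta'}}$.

\emph{Proof of \eqref{P2} and \eqref{P3}.} Take $p_1=r$. Since $d/r-2>0$, \eqref{split}
yields
$$
\|fg\|_Z\lesssim\sup_k2^{k(d/r-2)}\gamma_k .
$$
Now use H\"older's inequality, \eqref{low} and $d/r=d/p+d/b$. For \eqref{P2},
$$
\gamma_k\le\sum_{l\le k}\big([f_l]_{\infty,b}[g_k]_{1,p}+[f_k]_{1,p}[g_l]_{\infty,b}\big)
\lesssim2^{k(2-d/b)}2^{-kd/p}\|f\|_Y\|g\|_Y=2^{k(2-d/r)}\|f\|_Y\|g\|_Y .
$$
For \eqref{P3},
$$
\gamma_k\le\sum_{l\le k}\big([f_l]_{\infty,\infty}[g_k]_{1,r}
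+[f_k]_{\infty,p}[g_l]_{1,b}\big)
\lesssim2^{k(2-d/r)}\|f\|_{A_\infty}\|g\|_Z .
$$
This proves Lemma~\ref{prod}. \hfill$\square$

\end{document}
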